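\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\HH}{\mathrm H}
\newcommand{\tr}{{\rm T}}
\newcommand{\Lloc}{L^2_{\rm loc}[0,\infty)}

\title{Stabilizability of piezoelectric beams with magnetic effects:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morris and \"Ozer showed that the observability and stabilizability of a
voltage-actuated piezoelectric beam with magnetic effects are decided by the
arithmetic of the ratio of its two wave speeds. A short, self-contained proof
of their whole classification is given here. Up to an error bounded by the
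measured current, the state changes sign after the round-trip time of either
wave. Comparing an odd number of sign changes with an even number gives one
inequality, from which strong stability, exponential stability and exact
observability all follow. The negative results come from a calculation with
two modes. No spectral or resolvent criterion for stability and no
nonharmonic Fourier series are used. The proof also gives the minimal
observation time.
\end{abstract}

\section{Introduction}
A voltage across the electrodes of a piezoelectric beam makes it stretch, and
the motion can be sensed through the current at the same electrodes. When the
magnetic energy is retained, the longitudinal displacement $v$ and the
accumulated charge $p$ of a beam with length $L$ and thickness $h$ satisfy
\cite{MO}
\begin{equation}\label{beam}
\left\{
\begin{aligned}
&\rho\ddot v-\alpha v_{xx}+\gamma\beta p_{xx}=0,\qquad
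 \mu\ddot p-\beta p_{xx}+\gamma\beta v_{xx}=0,\\
&v(0,t)=p(0,t)=0,\qquad \alpha v_x(L,t)-\gamma\beta p_x(L,t)=0,\\
&\beta p_x(L,t)-\gamma\beta v_x(L,t)=-V(t)/h,\qquad y(t)=\dot p(L,t)/h .
\end{aligned}\right.
\end{equation}
The constants $\rho,\mu,\beta,\gamma$ and $\alpha_1=\alpha-\gamma^2\beta$ are
positive, and a dot is a time derivative. The input $V$ is the voltage and
the output $y$ is proportional to the current.

The system has two wave speeds, $1/\zeta_1$ and $1/\zeta_2$. Whenever
$\zeta_2/\zeta_1$ is rational, write it as $m_0/n_0$ in lowest terms. The main
result of Morris and \"Ozer \cite{MO} distinguishes three cases.
\begin{description}
\item[(I)] \emph{The ratio is irrational.} The feedback $V=ky$ is strongly
stabilizing for every $k>0$. The system is not exactly observable and not
optimizable, and no feedback stabilizes it exponentially.
\item[(II)] \emph{Both $m_0$ and $n_0$ are odd.} The system is neither
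approximately observable nor strongly stabilizable.
\item[(III)] \emph{One of $m_0,n_0$ is even.} The system is exactly
observable, and current feedback stabilizes it exponentially.
\end{description}

The proof in \cite{MO} combines a transfer function estimate, an eigenvalue
computation, the Arendt--Batty theorem, Ingham's inequality, a theorem on
approximation by quotients of odd integers, and abstract results relating
observability, optimizability and stability. \"Ozer \cite{Ozer} continued the
Fourier approach to obtain polynomial decay rates. Stability of the closed
loop can now also be tested with the matrix conditions for port-Hamiltonian
systems in \cite{TW,WZ}. These rest on resolvent criteria for semigroups, and
they concern one feedback at a time. A time-domain characterization of
exponential stability, by an inequality for the boundary energy, is given in
\cite{GR}.

The work closest in method concerns strings with a common control.
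D'Alembert's formula is used for this purpose in \cite{LZ}. D\'ager and Zuazua
\cite{DZ1,DZ2} avoid Ingham-type inequalities by using the time periodicity of
an undamped string to remove its contribution from the observation. The first
step of Lemma \ref{key} below is their idea. The sum of the round-trip times
is known to be the sharp time for simultaneous control of two strings
\cite{AT}, and controllability of difference equations with two delays is
analyzed in \cite{CMS}.

The simplification offered here is to perform this elimination directly on the
closed loop, and then to iterate it using only the fact that the energy does
not increase. The resulting inequality \eqref{main} gives every positive
statement in (I) and (III), for every gain, in a few lines. Beyond
d'Alembert's formula and basic facts about $L^2$, the paper uses only the
uniform boundedness principle and the density of noncyclic subgroups of
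$\mathbb R$. No result of the papers cited above is assumed.

Section \ref{model} splits the beam into two strings. Section \ref{wp} solves
the equations and proves the main inequality and strong stability. Section
\ref{obs} treats observability and stabilizability, first in cases (I) and
(II) and then in case (III).

\section{Piezoelectric beam model with magnetic effects}\label{model}
Put
\[
w=\begin{pmatrix}v\\p\end{pmatrix},\quad
M=\begin{pmatrix}\rho&0\\0&\mu\end{pmatrix},\quad
K=\begin{pmatrix}\alpha&-\gamma\beta\\-\gamma\beta&\beta\end{pmatrix},\quad
b=\begin{pmatrix}0\\1/h\end{pmatrix}.
\]
The matrices $M$ and $K$ are positive definite, and \eqref{beam} reads
\[
M\ddot w=Kw_{xx},\qquad w(0,t)=0,\qquad Kw_x(L,t)=-bV(t),\qquad
y(t)=\frac{d}{dt}\,b^\tr w(L,t).
\]
Let $H^1_L$ consist of the functions in $H^1(0,L)$ that vanish at $0$. The
state $z=(w,\dot w)$ lies in the complex Hilbert space
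$\HH=(H^1_L)^2\times L^2(0,L)^2$, whose squared norm is the energy
\[
\|z\|^2=\frac12\int_0^L\big(\dot w^*M\dot w+w_x^*Kw_x\big)\,dx .
\]
For $V\in\Lloc$, a \emph{solution} is a function
$z=(w,\dot w)\in C([0,\infty);\HH)$ such that
\begin{equation}\label{weak}
\frac{d}{dt}\int_0^L\psi^\tr M\dot w\,dx+\int_0^L\psi_x^\tr Kw_x\,dx
=-V(t)\,b^\tr\psi(L),\qquad \psi\in(H^1_L)^2,
\end{equation}
as distributions in $t$. This is the weak form of the state equation in
\cite{MO}.

\subsection*{Reduction to two strings}
Diagonalizing $M$ and $K$ simultaneously gives real vectors $e_1,e_2$ and
numbers $\zeta_1\ge\zeta_2>0$ with
\[
Me_j=\zeta_j^2Ke_j,\qquad e_j^\tr Ke_l=\delta_{jl}.
\]
The $\zeta_j$ are the positive roots of
$\det(M-\zeta^2K)=\alpha_1\beta\zeta^4-(\alpha\mu+\beta\rho)\zeta^2+\rho\mu$,
so they are the parameters of \cite{MO}. The numbers $c_j=b^\tr e_j$ are not
zero. Otherwise $e_j$ would be a multiple of $(1,0)^\tr$, and the second row
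of $Me_j=\zeta_j^2Ke_j$ would give $\gamma\beta=0$. With $w=w_1e_1+w_2e_2$,
the equations become
\begin{equation}\label{strings}
\zeta_j^2\ddot w_j=w_{j,xx},\qquad w_j(0,t)=0,\qquad w_{j,x}(L,t)=-c_jV(t),
\qquad j=1,2,
\end{equation}
and the output and energy are
\begin{equation}\label{diag}
y=\frac{d}{dt}\sum_{j}c_jw_j(L,t),\qquad
\|z\|^2=\frac12\sum_j\int_0^L\big(\zeta_j^2|\dot w_j|^2+|w_{j,x}|^2\big)\,dx .
\end{equation}
The following positive constants are used throughout:
\[
\tau_j=2L\zeta_j,\qquad T_0=\tau_1+\tau_2,\qquad
a_j=c_j^2/\zeta_j,\qquad a=a_1+a_2 .
\]
Here $\tau_j$ is the round-trip time of the $j$th string.

\subsection*{The three cases}
Arithmetic enters only through the quantity
\[
\delta(m,n)=|m\tau_1-n\tau_2|,\qquad m,n\in\{0,1,2,\dots\}.
\]
In cases (II) and (III), $\delta(m_0,n_0)=0$. \emph{In case} (I),
\emph{$\delta(m,n)$ can be made arbitrarily small with the parities of $m$ and
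$n$ prescribed.} Indeed, the group $2\tau_1\mathbb Z+2\tau_2\mathbb Z$ is then
not cyclic, so it and all its translates are dense in $\mathbb R$. This gives
suitable $m,n\in\mathbb Z$, and replacing them by $|m|,|n|$ does not increase
$|m\tau_1-n\tau_2|$.

\section{Well-posedness}\label{wp}
Each string is described by the wave $g_j(t)$ that arrives at $x=L$ at time
$t$.

\begin{theorem}\label{rep}
For each $z^0\in\HH$ and $V\in\Lloc$ there is exactly one solution with
$z(0)=z^0$. Under a fixed linear identification of $\HH$ with
$L^2(0,\tau_1)\times L^2(0,\tau_2)$, it is
$z(t)=(g_1(t+\cdot),g_2(t+\cdot))$, where $g_1,g_2\in\Lloc$ and
\begin{align}
g_j(t+\tau_j)+g_j(t)&=V(t),\qquad j=1,2,\label{rec}\\
y(t)&=2\big(a_1g_1(t)+a_2g_2(t)\big)-aV(t)\label{out}
\end{align}
for almost every $t>0$. For all $t\ge0$,
\begin{equation}\label{energy}
\|z(t)\|^2=\sum_j a_j\int_t^{t+\tau_j}|g_j|^2\,ds
=\|z^0\|^2-{\rm Re}\int_0^tV\bar y\,ds .
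\end{equation}
\end{theorem}

\begin{pf}
For $g_j\in\Lloc$, consider d'Alembert's formula
\begin{equation}\label{dal}
w_j(x,t)=-\frac{c_j}{\zeta_j}\int_{t+\zeta_j(L-x)}^{t+\zeta_j(L+x)}g_j(s)\,ds .
\end{equation}
It gives $w_j(0,t)=0$ and
\begin{equation}\label{riem}
w_{j,x}\pm\zeta_j\dot w_j=-2c_j\,g_j\big(t+\zeta_j(L\pm x)\big).
\end{equation}
As $x$ runs over $(0,L)$, the two arguments on the right sweep out the two
halves of $(t,t+\tau_j)$. Since $c_j\ne0$, \eqref{riem} is a linear bijection,
the same for every $t$, between states $z(t)\in\HH$ and pairs
$(g_1(t+\cdot),g_2(t+\cdot))\in L^2(0,\tau_1)\times L^2(0,\tau_2)$. The
parallelogram law and \eqref{diag} give the first equality in \eqref{energy}.
Hence $z$ is continuous, by continuity of translation in $L^2$.

If $g_j$ is smooth, \eqref{dal} is a classical solution of the $j$th problem
in \eqref{strings} with input $g_j(t+\tau_j)+g_j(t)$. By approximation the
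same holds in the weak sense for any $g_j\in\Lloc$. A solution is therefore
obtained by reading off $g_j$ on $(0,\tau_j)$ from $z^0$ and extending it by
\eqref{rec}.

For uniqueness, let $z^0=0$ and $V=0$, and take $\psi=e_j\sin\sigma x$ in
\eqref{weak}, where $\cos\sigma L=0$. Then $X=\int_0^Lw_j\sin\sigma x\,dx$
solves $\zeta_j^2\ddot X+\sigma^2X=0$ with zero data, so $X=0$. These sines
are complete in $L^2(0,L)$, so $w_j=0$.

Finally, \eqref{diag} and \eqref{dal} give
$y(t)=\sum_ja_j\big(g_j(t)-g_j(t+\tau_j)\big)$. Together with \eqref{rec},
this yields \eqref{out} and
${\rm Re}\,V\bar y=\sum_ja_j\big(|g_j(t)|^2-|g_j(t+\tau_j)|^2\big)$.
Integrating the last identity completes \eqref{energy}.
\end{pf}

Only finitely many steps of \eqref{rec} are needed to reach a time $T$. Thus
$\|z(T)\|$ and $\|y\|_{L^2(0,T)}$ are at most
$c(T)\big(\|z^0\|+\|V\|_{L^2(0,T)}\big)$, and the control system is
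well-posed.

\subsection*{Damped system}
Fix $k\ge0$. The value $k=0$ is the uncontrolled beam. By \eqref{out}, the
feedback law $V=ky$ is equivalent to
\begin{equation}\label{fb}
V=\frac{2k}{1+ka}\,(a_1g_1+a_2g_2).
\end{equation}
With this input, \eqref{rec} expresses $g_j(t+\tau_j)$ through $g_1(t)$ and
$g_2(t)$. It therefore determines $g_1,g_2\in\Lloc$ from $z^0$, in steps of
length $\tau_2$. By uniqueness, $S(t)z^0=z(t)$ defines a strongly continuous
semigroup on $\HH$. It consists of contractions, since \eqref{energy} becomes
\begin{equation}\label{diss}
\|S(t)z^0\|^2=\|z^0\|^2-k\int_0^t|y|^2\,ds .
\end{equation}
For $k=0$ and $k=\frac12$ these are the semigroups $e^{\mathcal At}$ and
$e^{\mathcal A_dt}$ of \cite{MO}, because they agree with them on classical
solutions.

\begin{lemma}\label{key}
For each $k\ge0$ there is a constant $C>0$ such that, for all $z^0\in\HH$ and
all integers $m,n\ge0$ with $m+n$ odd,
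\begin{equation}\label{main}
2\|z^0\|\le C(m+n)\,\|y\|_{L^2(0,T_0)}+\|S(\delta)z^0-z^0\|,
\qquad\delta=\delta(m,n).
\end{equation}
\end{lemma}

\begin{pf}
Let $\{j,l\}=\{1,2\}$. By \eqref{rec},
\[
g_j(s+\tau_j)+g_j(s)=ky(s).
\]
By \eqref{out}, $2a_lg_l=(1+ka)y-2a_jg_j$, and so
\[
g_l(s+\tau_j)+g_l(s)
=\frac{1+ka}{2a_l}\big(y(s+\tau_j)+y(s)\big)-\frac{a_j}{a_l}\,ky(s).
\]
The left sides, for $0<s<\tau_j$ and $0<s<\tau_l$ respectively, are the two
components of $S(\tau_j)z^0+z^0$. For these $s$, the right sides involve $y$
only on $(0,T_0)$. Hence
\[
\|S(\tau_j)z^0+z^0\|\le CY,\qquad j=1,2,
\]
where $Y=\|y\|_{L^2(0,T_0)}$ and $C$ depends only on $a_1,a_2,k$.

A contraction $R$ satisfies $\|R^mz^0-z^0\|\le m\|Rz^0-z^0\|$, by telescoping.
Taking $R=-S(\tau_1)$ and $R=-S(\tau_2)$ gives
\[
\|S(m\tau_1)z^0-(-1)^mz^0\|\le mCY,\qquad
\|S(n\tau_2)z^0-(-1)^nz^0\|\le nCY .
\]
The signs $(-1)^m$ and $(-1)^n$ are opposite, so
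\[
2\|z^0\|\le(m+n)CY+\|S(m\tau_1)z^0-S(n\tau_2)z^0\| .
\]
Factoring the contraction $S(\min\{m\tau_1,n\tau_2\})$ out of the last term
gives \eqref{main}.
\end{pf}

\begin{theorem}\label{strong}
In cases {\rm (I)} and {\rm (III)}, $S(t)z^0\to0$ as $t\to\infty$, for every
$k>0$ and $z^0\in\HH$.
\end{theorem}

\begin{pf}
Let $m+n$ be odd. Apply \eqref{main} to the state $S(t)z^0$ and use
contractivity:
\[
2\|S(t)z^0\|\le C(m+n)\|y\|_{L^2(t,t+T_0)}+\|S(\delta)z^0-z^0\| .
\]
By \eqref{diss}, $y\in L^2(0,\infty)$. Therefore
$2\limsup_{t\to\infty}\|S(t)z^0\|\le\|S(\delta)z^0-z^0\|$. In both cases $m$
and $n$ can be chosen to make $\delta$, and with it the right side, as small
as desired.
\end{pf}

The failure of strong stability in case (II) is part of Theorem \ref{neg}.

\section{Exact observability and exponential stabilizability}\label{obs}

\begin{definition}
The system is exactly observable in time $T$ if there is $c>0$ such that
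$\|y\|_{L^2(0,T)}\ge c\|z^0\|$ for all solutions with $V=0$. It is
approximately observable if $V=y=0$ on $(0,\infty)$ forces $z^0=0$. It is
optimizable if each $z^0\in\HH$ admits an input $V\in L^2(0,\infty)$ with
$\int_0^\infty\|z(t)\|^2dt<\infty$.
\end{definition}

The trajectories produced by an admissible feedback are solutions with inputs
in $\Lloc$. Part (b) of the next theorem covers all such inputs. It therefore
rules out optimizability and exponential stabilizability in cases (I) and
(II), and strong stabilizability in case (II), whatever feedback is used.

The two-mode states in the proof of (a) are those of \cite{MO}. Part (b) pairs
the solution with the same states so that the input cancels. This is the idea
behind the Hautus test; compare \cite{WR}.

\begin{theorem}\label{neg}
Suppose that case {\rm (I)} or {\rm (II)} holds.
\begin{description}
\item[\rm(a)] The system is not exactly observable in any time. In case
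{\rm (II)} it is not approximately observable.
\item[\rm(b)] There is $z^0\in\HH$ such that
$\int_0^\infty\|z(t)\|^2dt=\infty$ for every $V\in\Lloc$. In case {\rm (II)}
it can be chosen so that $\|z(t)\|\ge\|z^0\|>0$ for all $t$ and all $V$.
\end{description}
\end{theorem}

\begin{pf}
For odd $m,n\ge1$ put
\[
\omega_1=\frac{n\pi}{\tau_1},\qquad \omega_2=\frac{m\pi}{\tau_2},\qquad
\varepsilon=|\omega_1-\omega_2|=\frac{\pi\,\delta(m,n)}{\tau_1\tau_2}.
\]
Then $e^{i\omega_j\tau_j}=-1$. In case (I), $\varepsilon$ is positive and
takes arbitrarily small values. In case (II), choose $(m,n)=(m_0,n_0)$, so
that $\varepsilon=0$.

(a) The functions $g_1(t)=e^{i\omega_1t}/a_1$ and
$g_2(t)=-e^{i\omega_2t}/a_2$ satisfy \eqref{rec} with $V=0$. Let $\Phi$ be the
corresponding initial state. Its norm $N=(\tau_1/a_1+\tau_2/a_2)^{1/2}$ does
not depend on $m,n$, whereas
\[
|y(t)|=2\,|e^{i\omega_1t}-e^{i\omega_2t}|\le2\varepsilon t .
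\]
This proves (a).

(b) Now take any solution, with any input, and define
\[
\ell_j(t)=\int_t^{t+\tau_j}e^{i\omega_j(t-s)}g_j(s)\,ds,\qquad
d(t)=\ell_1(t)-\ell_2(t)=\langle z(t),\Phi\rangle .
\]
These functions are locally absolutely continuous, and $|\ell_j|$ and $|d|$
are at most $N\|z\|$ by the Cauchy--Schwarz inequality. By \eqref{rec},
$\dot\ell_j=i\omega_j\ell_j-V$. Subtracting gives
$\dot d=i\omega_1d+i(\omega_1-\omega_2)\ell_2$, and hence
\begin{equation}\label{slow}
\big|\,(|d|^2)'(t)\,\big|\le2\varepsilon N^2\|z(t)\|^2 .
\end{equation}

In case (II), $|d|$ is constant. For $z^0=\Phi$ this gives
$N\|z(t)\|\ge|d(t)|=N^2$, as claimed.

In case (I), suppose that each $z^0$ admits an input for which
$J(z^0)=\int_0^\infty\|z\|^2dt$ is finite. Then $d(t)\to0$ along some sequence
$t\to\infty$, and integration of \eqref{slow} gives
\[
|\langle z^0,\Phi\rangle|^2\le2\varepsilon N^2J(z^0)
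\qquad\text{for all odd }m,n .
\]
The family of vectors $\Phi/\sqrt\varepsilon$ is thus weakly bounded, and so
it is bounded by the uniform boundedness principle. This is impossible, since
their norms are $N/\sqrt\varepsilon$.
\end{pf}

In the remaining case the last term of \eqref{main} can be made to vanish.

\begin{theorem}\label{pos}
Suppose that case {\rm (III)} holds. For every $k>0$ the semigroup $S$ is
exponentially stable. The system is exactly observable in time $T$ if and only
if $T\ge T_0=2L(\zeta_1+\zeta_2)$.
\end{theorem}

\begin{pf}
Here $m_0+n_0$ is odd and $\delta(m_0,n_0)=0$. For each $k\ge0$, Lemma
\ref{key} therefore provides $C_k>0$ with
\[
\|z^0\|^2\le C_k\int_0^{T_0}|y|^2\,dt .
\]
For $k=0$ this is exact observability in every time $T\ge T_0$. For $k>0$,
\eqref{diss} turns it into $\|S(T_0)\|^2\le1-k/C_k<1$. Hence
$\|S(t)\|\le\|S(T_0)\|^{\lfloor t/T_0\rfloor}$ decays exponentially.

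Now let $T<T_0$ and $V=0$. Write $\tau_1=n_0\theta$ and $\tau_2=m_0\theta$,
choose $0<\eta<\min\{\theta,T_0-T\}$, and set $I_r=(r\theta-\eta,r\theta)$ for
$r\ge1$. The initial pairs $(g_1,g_2)$ that are constant on each $I_r$ and
zero elsewhere form a space of dimension $m_0+n_0$. By \eqref{rec} and
\eqref{out}, their outputs are also constant on each $I_r$ and zero elsewhere.
At most $m_0+n_0-1$ of the $I_r$ meet $(0,T)$, so some nonzero state has $y=0$
on $(0,T)$.
\end{pf}

The definition of exponential stabilizability in \cite{MO} also asks that the
state feedback be regular and admissible. The feedback \eqref{fb} is both. By
\eqref{rec}, its loop transfer function is
$\frac{2k}{1+ka}\sum_ja_j(1+e^{s\tau_j})^{-1}$, which tends to $0$ as
${\rm Re}\,s\to\infty$, uniformly in ${\rm Im}\,s$.

In the arXiv text of \cite{MO} the observation time is printed as
$T>2L\min(\zeta_1,\zeta_2,2n_0\zeta_2)$. Theorem \ref{pos} shows that this
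cannot be taken literally, and the gap estimate proved there in fact gives the
maximum in place of the minimum. The corrected threshold is
$4Ln_0\zeta_2=4Lm_0\zeta_1\ge T_0$, so Theorem \ref{pos} contains the intended
statement.

\section{Conclusions}
The classification of Morris and \"Ozer reduces to asking when $m\tau_1$ is
close to $n\tau_2$. A near coincidence with $m,n$ of opposite parity lets the
current detect the state, through \eqref{main}. A near coincidence with $m,n$
both odd produces a quantity that the voltage can hardly change, through
\eqref{slow}. For an irrational ratio both kinds occur with arbitrary accuracy
but neither is exact, which is why the decay is strong but cannot be made
exponential. For a rational ratio exactly one kind occurs exactly. Table
\ref{summary} shows where each part of the classification was proved.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
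\caption{The classification and its proof.}\label{summary}
\begin{tabular}{|l|c|c|c|}
\hline
$\zeta_2/\zeta_1$ & Strongly stabilizable & Exactly observable &
Exp.\ stabilizable\\
\hline
(I) irrational & yes (Thm.\ \ref{strong}) & no (Thm.\ \ref{neg}a) &
no (Thm.\ \ref{neg}b)\\
\hline
(II) $m_0,n_0$ odd & no (Thm.\ \ref{neg}b) & no (Thm.\ \ref{neg}a) &
no (Thm.\ \ref{neg}b)\\
\hline
(III) $m_0+n_0$ odd & yes (Thm.\ \ref{strong}) &
iff $T\ge T_0$ (Thm.\ \ref{pos}) & yes (Thm.\ \ref{pos})\\
\hline
\end{tabular}
\end{table}

\end{document}
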